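\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\connected}{connected}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{invariant}{Invariant}

\title{Finding perfect matchings in bridgeless cubic multigraphs\\ with a path and a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Petersen's theorem, a bridgeless cubic multigraph always has a perfect matching.
Gawrychowski and Wasylkiewicz [ESA 2024] showed how to find one in $\Oh(n\log n)$ time.
They label each edge of a spanning tree with a non-tree edge covering it, keep the labels in
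link-cut trees, and choose each reduction by a case analysis. We give a simpler proof of the
same bound. Our algorithm keeps a path and an unlabelled forest. If the last two vertices of the
path lead to the same tree, it reroutes the path through that tree, and otherwise it removes them.
The forest is accessed only by adding edges, deleting edges and testing connectivity.
\end{abstract}

\section{Introduction}

A maximum matching in a graph with $n$ vertices and $m$ edges can be computed in $\Oh(m\sqrt n)$
time~\cite{MV}, and a recent preprint~\cite{OpenAI} announces a randomized $(n+m)^{1+o(1)}$ time
algorithm. Better bounds are known for some classes of graphs in which a perfect matching is
guaranteed to exist. The classical example, due to Petersen~\cite{Petersen}, is the class of
bridgeless cubic multigraphs.

Frink~\cite{Frink} proved Petersen's theorem by an induction that removes two adjacent vertices
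at a time, and this gives an $\Oh(n^2)$ time algorithm. Biedl, Bose, Demaine, and
Lubiw~\cite{BBDL} brought the time down to $\Oh(n\log^4 n)$ with dynamic 2-edge-connectivity, and
Diks and Sta\'nczyk~\cite{DS} to $\Oh(n\log^2 n)$ with dynamic connectivity. Gawrychowski and
Wasylkiewicz~\cite{GW} then reached $\Oh(n\log n)$ with link-cut trees. To our knowledge, theirs
is the only previous proof of this bound.

\subparagraph*{Our contribution.}
We give a new proof of the result of~\cite{GW}, in the following form.

\begin{theorem}\label{thm:main}
Given a bridgeless cubic multigraph $G$ on $n$ vertices and an edge $e$ of $G$, a perfect matching
of $G$ that avoids $e$ can be found deterministically in $\Oh(n\log n)$ time and $\Oh(n)$ space.
\end{theorem}

The running time is unchanged, and the gain is in the argument. The earlier algorithms select
an edge and then work out which of two reductions on it creates no bridge. We always reduce in the
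same way, at the end of a path. When this might be unsafe we make the path longer instead, which
can happen at most $n$ times. As a result we need no covering edges, no exchanges in a spanning tree,
no updates along tree paths, and no analysis of how tree paths overlap. The only non-elementary
tool is connectivity in a dynamic forest, and the rest of the algorithm takes linear time. The proof
assumes neither Petersen's theorem nor Frink's.

\subparagraph*{Applications.}
The applications listed in~\cite{GW}, such as perfect matchings in cubic multigraphs with at most
two bridges and $P_4$-decompositions, use the algorithm as a black box. Ours can be substituted
in each of them.

\section{Preliminaries}

Parallel edges are treated as distinct objects, although we write $\{u,v\}$ for any edge with
endpoints $u$ and $v$. A multigraph is \emph{cubic} if all its degrees are three, and
\emph{bridgeless} if each of its edges lies on a cycle. A \emph{perfect matching} is a set of edges
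covering every vertex exactly once. Paths do not repeat vertices.

From now on $G$ is the input multigraph. We assume that it is connected, since components can be
handled separately. It has no loops, because the third edge at a vertex with a loop would be a bridge.

We will use the following standard consequence of the orientation theorem of Robbins~\cite{Robbins}.
(Itai and Rodeh~\cite{IR} prove a stronger statement.)

\begin{lemma}\label{lem:pointers}
Let $r$ be a vertex of $G$. In $\Oh(n)$ time we can assign to every vertex $z\neq r$ two different
edges incident to $z$, its \emph{red} and its \emph{blue pointer}, so that following the pointers
of either colour from any vertex traces a path to $r$.
\end{lemma}

\begin{proof}
Run a depth-first search from $r$. Direct the tree edges away from $r$, and the other edges from
descendant to ancestor. The tree edge entering a vertex $z\neq r$ is not a bridge, so some edge goes
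from the subtree of $z$ to a proper ancestor of $z$. By induction on depth, every vertex has a
directed path to $r$. Let the red pointer of $z$ be the tree edge entering $z$. Let the blue pointer
be the first edge of a shortest directed path from $z$ to $r$; one backward breadth-first search finds
all of these. The two pointers differ, as one enters $z$ and the other leaves it. Following a red
pointer decreases the depth, and following a blue one decreases the directed distance to $r$.
\end{proof}

\section{Euler tour trees}\label{sec:ett}

Euler tour trees~\cite{HK,Tarjan} maintain an initially edgeless forest on $n$ vertices under
three operations:
\begin{description}
\item $\link(x,y)$: insert the edge $\{x,y\}$, where $x$ and $y$ lie in different trees.
\item $\cut(x,y)$: delete the edge $\{x,y\}$ of the forest.
\item $\connected(x,y)$: report whether $x$ and $y$ lie in one tree.
\end{description}
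The structure is deterministic, uses $\Oh(n)$ space, and takes $\Oh(\log n)$ time per operation.
It stores an Euler tour of each tree in a balanced search tree, so that an update is a constant
number of splits and concatenations. Link-cut trees~\cite{ST} would serve equally well.

\section{Outline of previous algorithms}

This section is only for comparison and credit; the proof does not depend on it.

Frink's reduction~\cite{Frink} deletes the endpoints $u,v$ of an edge that has no parallel copy, and
joins the two remaining neighbours of $u$ to the two remaining neighbours of $v$ by two new edges. At
least one of the two ways to do so leaves the multigraph bridgeless. A perfect matching of the smaller
multigraph extends to the larger one in constant time, unless it contains both new edges. Biedl et
al.~\cite{BBDL} exclude that case by forbidding one edge and always reducing next to it, so that one
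of the new edges becomes the forbidden one. They add a second reduction for double edges.

What remains is to choose between the two pairings. Biedl et al.~\cite{BBDL} and Diks and
Sta\'nczyk~\cite{DS} do so by querying fully dynamic structures for general graphs, such as those
of~\cite{HLT}. Gawrychowski and Wasylkiewicz~\cite{GW} keep a spanning tree and, for each tree edge, a
non-tree edge whose fundamental cycle contains it. They normalize the tree around $\{u,v\}$ by
exchanging edges, distinguish cases by the number of adjacent tree edges and by the tree paths between
the four neighbours, and repair the labels by path updates. A second link-cut tree tests whether two
tree paths share an edge.

We keep Frink's reduction and the forbidden edge of Biedl et al. In our formulation the forbidden
edge is the absent edge between the two ends of a path, and the double-edge reduction is the case in
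which no new edge is needed. Our exploration step, which follows precomputed pointers until it returns
to known vertices, is in the spirit of the path-finding procedure of Even and Tarjan~\cite{ET}.

\section{Outline of our algorithm}

We maintain a multigraph $H$, a path $P$ in $H$, and a forest $F$ in $H$ that is vertex-disjoint
from $P$. The vertices of $P$ and $F$ are \emph{explored}, and the other vertices of $H$ are
\emph{fresh}. An edge incident to a vertex $z$ of $F$ \emph{supports} $z$ if it belongs to $F$ or its
other endpoint is on $P$.

Let $e=\{r,s\}$ be the edge to avoid. We compute the pointers of Lemma~\ref{lem:pointers} once, for
$G$ and $r$, and never update them. Initially $H$ is $G$ without $e$, the forest $F$ has no vertices,
and $P$ is any path from $r$ to $s$ in $H$. Such a path exists because $e$ is not a bridge. This
state satisfies the following invariant.

\begin{invariant}\label{inv}
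\leavevmode
\begin{enumerate}
\item[(a)] $H$ has no loops. Each vertex of $P$ is incident to exactly one edge that is not in $P$,
called its \emph{side edge}. All other vertices of $H$ have degree three.
\item[(b)] Each vertex of $F$ is supported by at least two edges.
\item[(c)] The vertex $r$ is not fresh, and every edge of $G$ incident to a fresh vertex is still in $H$.
\end{enumerate}
\end{invariant}

By (c) and Lemma~\ref{lem:pointers}, following the pointers of one colour from a fresh vertex traces
a path in $H$ that reaches an explored vertex.

Algorithm~\ref{alg} uses three operations, which are defined in the next section. An
\emph{exploration} makes a side edge lead to an explored vertex. A \emph{detour} lengthens $P$, and a
\emph{reduction} removes its last two vertices (see Figure~\ref{fig}).

\begin{algorithm}[ht]
\caption{}\label{alg}
\begin{algorithmic}
\While{$P$ has at least two vertices}
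  \State Let $v$ be the last vertex of $P$, and $u$ the vertex before it
  \State Explore from $v$, and then from $u$
  \State Let $\{u,x\}$ and $\{v,y\}$ be the side edges of $u$ and $v$
  \If{$x$ and $y$ lie in the same tree of $F$}
    \State Perform a detour
  \Else
    \State Perform a reduction
  \EndIf
\EndWhile
\State Starting from the empty matching, revert the reductions from last to first
\end{algorithmic}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,dot/.style={circle,fill,inner sep=1.6pt},pe/.style={line width=2.2pt}]
\begin{scope}
  \node[dot,label=below:$u$] (u) at (0,0) {}; \node[dot,label=below:$v$] (v) at (1,0) {};
  \node[dot,label=left:$x$] (x) at (0,1) {};  \node[dot,label=right:$y$] (y) at (1,1) {};
  \draw[pe] (-0.8,0) -- (u) -- (v);
  \draw (u) -- (x) (v) -- (y);
  \draw[dashed] (x) to[bend left=70] node[above] {$Q$} (y);
\end{scope}
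\draw[->] (1.6,0.5) -- (2.3,0.5);
\begin{scope}[shift={(3.4,0)}]
  \node[dot,label=below:$u$] (u) at (0,0) {}; \node[dot,label=below:$v$] (v) at (1,0) {};
  \node[dot,label=left:$x$] (x) at (0,1) {};  \node[dot,label=right:$y$] (y) at (1,1) {};
  \draw[pe] (-0.8,0) -- (u) -- (x) (y) -- (v);
  \draw (u) -- (v);
  \draw[pe,dashed] (x) to[bend left=70] node[above] {$Q$} (y);
\end{scope}
\begin{scope}[shift={(8,0)}]
  \node[dot] (t) at (-0.8,0) {};
  \node[dot,label=below:$u$] (u) at (0,0) {}; \node[dot,label=below:$v$] (v) at (1,0) {};
  \node[dot,label=left:$x$] (x) at (0,1) {};  \node[dot,label=right:$y$] (y) at (1,1) {};
  \draw[pe] (-1.4,0) -- (t) -- (u) -- (v);
  \draw (u) -- (x) (v) -- (y);
\end{scope}
\draw[->] (9.6,0.5) -- (10.3,0.5);
\begin{scope}[shift={(11.9,0)}]
  \node[dot] (t) at (-0.8,0) {};
  \node[dot,label=left:$x$] (x) at (0,1) {};  \node[dot,label=right:$y$] (y) at (1,1) {};
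  \draw[pe] (-1.4,0) -- (t);
  \draw (x) -- node[above] {$g$} (y);
\end{scope}
\end{tikzpicture}
\caption{A detour (left) and a reduction (right). The path $P$ is drawn thick.\label{fig}}
\end{figure}

\section{Details}

We first define the three operations and check that they preserve Invariant~\ref{inv}. We then show
that the loop can only stop when $H$ is empty, and bound the running time.

\subsection{Exploration}

Let $v$ be a vertex of $P$ with side edge $f=\{v,z_1\}$. If $z_1$ is explored, exploring from $v$
does nothing. Otherwise, choose a colour whose pointer at $z_1$ is not $f$. Follow the pointers of
this colour along a path $z_1,\ldots,z_k,z_{k+1}$, stopping at the first explored vertex $z_{k+1}$.
Add the path $z_1,\ldots,z_k$ to $F$. If $z_{k+1}$ is in $F$, add the last pointer $\{z_k,z_{k+1}\}$
to $F$ as well. In either case $f$ now leads to an explored vertex.

\begin{lemma}\label{lem:explore}
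An exploration preserves Invariant~\ref{inv}.
\end{lemma}

\begin{proof}
Neither $H$ nor $P$ changes and no vertex becomes fresh, so (a) and (c) still hold. The new path is
joined to the old forest by at most one edge, so $F$ remains a forest. Each of $z_1,\ldots,z_k$ is
supported by the edge along which we entered it and by the edge along which we left it. These two
edges differ: for $z_1$ by the choice of the colour, and for the others because we followed a path.
This gives (b).
\end{proof}

\subsection{Detours}

Suppose that $x$ and $y$ lie in the same tree of $F$. Let $Q$ be the path from $x$ to $y$ in this
tree, which is a single vertex if $x=y$. A detour replaces the last edge $\{u,v\}$ of $P$ by the edge
$\{u,x\}$, the path $Q$ and the edge $\{y,v\}$, and removes the vertices of $Q$ from $F$. It does not
change $H$.

\begin{lemma}\label{lem:detour}
A detour preserves Invariant~\ref{inv}.
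\end{lemma}

\begin{proof}
Each vertex of $Q$ has degree three and now has two edges in $P$. The side edges of $u$ and $v$ have
entered $P$, and the edge that left $P$ is the new side edge of both. This gives (a). If a remaining
vertex of $F$ loses an edge of $F$, then that edge leads to $Q$, which is now part of $P$. So the edge
still supports it, and (b) holds. Part (c) is unaffected.
\end{proof}

\subsection{Reductions}

Suppose now that $x$ and $y$ are explored but do not lie in the same tree of $F$. In particular,
either of them may be on $P$. A reduction deletes $u$ and $v$ from $H$ and from $P$. Unless $u$ and
$v$ had the same side edge, it then adds a new edge $g=\{x,y\}$ to $H$. If both $x$ and $y$ are in
$F$, it also adds $g$ to $F$.

\begin{lemma}\label{lem:reduce}
A reduction preserves Invariant~\ref{inv}.
\end{lemma}

\begin{proof}
All deleted edges have two explored endpoints, so (c) still holds. The predecessor of $u$ on $P$, if
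there is one, loses an edge of $P$, which does not affect (a) or (b). If $u$ and $v$ had the same side
edge, then no other remaining vertex loses an edge, and we are done.

Otherwise $x,y\notin\{u,v\}$, since an edge outside $P$ between $u$ and $v$ would be the side edge of
both. Also $x\neq y$, since a vertex of $F$ lies in the same tree as itself, and a vertex of $P$ has
only one side edge. So $g$ is not a loop, and at each of $x$ and $y$ it replaces one edge outside $P$.
This gives (a).

If $g$ is added to $F$, it joins two different trees, so $F$ remains a forest. If $x$ is in $F$, it
loses the supporting edge $\{u,x\}$. It gains $g$, which supports it because $g$ either belongs to $F$
or leads to $P$. The same applies to $y$, and no other vertex of $F$ was adjacent to $u$ or $v$. This
gives (b).
\end{proof}

\begin{lemma}\label{lem:revert}
A perfect matching $M$ of the multigraph after a reduction can be turned into a perfect matching of
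the multigraph before it in constant time.
\end{lemma}

\begin{proof}
If $g$ was created and belongs to $M$, replace it by $\{u,x\}$ and $\{v,y\}$. Otherwise add to $M$ the
edge $\{u,v\}$ that was last on $P$.
\end{proof}

\subsection{Termination}

\begin{lemma}\label{lem:empty}
If Invariant~\ref{inv} holds and $P$ has fewer than two vertices, then $H$ has no vertices.
\end{lemma}

\begin{proof}
Consider a tree of $F$ with $k$ vertices. By (b), its vertices have at least $2k$ supporting edges,
counted separately at each vertex. The edges of the tree account for $2(k-1)$ of these, so at least
two edges join the tree to $P$. They are side edges, so $P$ has at least two vertices. Thus $F$ is
empty in every state that satisfies the invariant and in which $P$ has fewer than two vertices.

Suppose that $P$ is a single vertex, and explore from it. The invariant still holds by
Lemma~\ref{lem:explore}. The side edge is not a loop, so it now leads to a vertex of $F$, a
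contradiction. Hence $P$ is empty, and no vertex is explored. There is no fresh vertex either, because
its pointers would lead to an explored one.
\end{proof}

\subsection{Complexity analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex only moves forward through four states: fresh, in $F$, on $P$, deleted. Each iteration moves
at least one vertex from $F$ to $P$ or deletes two vertices, so there are at most $3n/2$ iterations.
By Lemmas~\ref{lem:explore}--\ref{lem:reduce} the invariant holds throughout, and by
Lemma~\ref{lem:empty} the final multigraph is empty. The empty matching is perfect for it. Only
reductions change $H$, so Lemma~\ref{lem:revert} yields a perfect matching of the initial $H$, which is
$G$ without $e$.

We store $H$ in adjacency lists and $P$ on a stack. Each vertex records its state, and each edge
records whether it is in $P$, in $F$, or in the matching. We keep $F$ in the structure of
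Section~\ref{sec:ett}, where vertices outside $F$ are isolated. The initialization takes $\Oh(n)$ time.

An exploration calls $\link$ at most once per vertex that it adds to $F$. The test in an iteration
calls $\connected$ at most once. A reduction calls $\link$ at most once, and stores the constantly many
edges needed for Lemma~\ref{lem:revert}. A detour finds $Q$ while removing it from $F$. Starting at
$x$, it cuts the at most three edges of $F$ at the current vertex. If this vertex is not $y$, exactly
one of its former neighbours in $F$ is still connected to $y$, and the detour continues there. It then
pops $v$ from the stack and pushes the vertices of $Q$, followed by $v$.

So we spend $\Oh(1)$ time and $\Oh(1)$ forest operations per iteration and per change of state of a
vertex. In total this is $\Oh(n)$ time and $\Oh(n)$ forest operations, that is, $\Oh(n\log n)$ time.
At most $n/2$ edges are created, so the space is $\Oh(n)$.
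\end{proof}

\section{Conclusions}

A perfect matching in a bridgeless cubic multigraph can be found with linear work and a linear number
of operations on an unlabelled dynamic forest. We do not obtain a linear time algorithm, although such
algorithms are known for planar~\cite{BBDL} and for bipartite~\cite{Schrijver} inputs. The logarithmic
factor now comes from a single test, namely whether the last two side edges of the path lead to the
same tree. Maintaining the forest for this test in constant amortized time per operation would settle
the general case.

\end{document}
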